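\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}

\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\fa}[1]{K\langle #1 \rangle}
\newcommand{\Mat}{{\operatorname{Mat}}}
\newcommand{\Tor}{{\operatorname{Tor}}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\ol}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Intersections of Free Subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergman asked whether an intersection of free subalgebras of a
free associative algebra must be free.
We show that this fails over every field, even for two graded
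subalgebras of finite rank in $\fa{x,y}$.
The intersection can have any global dimension, and it can be
finitely generated without being finitely presented.
In characteristic zero, it is undecidable whether it is trivial,
free, or finitely generated.
We also show that the intersection of two retracts
need not be a retract.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This paper concerns the way in which two free subalgebras of a
free associative algebra can meet.
Subalgebras of free algebras are often not free,
the simplest example being $K[t^2,t^3]$.
The same is true of submonoids of free monoids.
But there an intersection of free submonoids is always free \cite{Tilson},
so that every set of words lies in a smallest free submonoid.
The question of whether free subalgebras behave in this way goes back to
Bergman's paper on centralizers \cite{BergCent},
and it is among the open problems listed by
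Berstel, Perrin and Reutenauer \cite{BPR}.
Here we answer it in the negative, and show that
the intersection can be very far from free.

Earlier results pointed towards a positive answer.
The case of monomial subalgebras follows from \cite{Tilson},
although the intersection may need infinitely many generators \cite{Kar}.
Kharchenko \cite{Khar} and Lane \cite{Lane} proved that the
fixed algebra of any group of linear automorphisms is free.
Kolotov \cite{Kol} showed that a free subalgebra $R$ is an \textit{anti-ideal}:
if $uv$ and $wu$ lie in $R$ for some non-zero $v,w \in R$, then so does $u$.
This property passes to intersections, so $K[t^2,t^3]$
is not an intersection of free subalgebras.
Dicks found an anti-ideal which is not free
(see \cite[Exercise~6.6.11]{Cohn} and \cite{BPR}),
which left the question open.

The obstruction coming from anti-ideals disappears when elements are
replaced by matrices.
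A matrix can be altered without changing its products with
the matrices on either side of it.
This leads quickly to a counterexample with two subalgebras of rank seven.
Our main result, Theorem~\ref{T:main}, is a general form of this construction.
Take any two finite dimensional representations of a free monoid,
and let $M$ be the submonoid on which they agree.
Then a matrix reduction of $K[M]$ is the intersection of two
graded free subalgebras of finite rank in $\fa{x,y}$.
The main point is to place the two representations in
general position inside one free algebra.

The homology of the intersection can be read off from
the factorizations of words in $M$.
We obtain finitely presented intersections of
every global dimension from $2$ to $\infty$,
and one which is finitely generated but not finitely presented.
In characteristic zero, no algorithm decides whether the intersection
is trivial, whether it is free, or whether it is finitely generated.
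Umirbaev \cite{Umi} showed that membership in a finitely generated
subalgebra of a free algebra is undecidable.
In our result, both subalgebras are given by free generating sets.

In the last section we turn to retracts.
Bergman \cite{BergSupp} proved that an intersection of retracts of a
free group of finite rank is a retract.
Mikhalev, Shpilrain and Yu \cite[Problem~5]{MSY} posed the corresponding
problem for two retracts of a free algebra.
For free associative algebras the answer is negative in every rank
from four on, even for free factors.
From rank six on, the intersection of two free factors
need not be finitely generated.

\section{Background}\label{S:background}

Throughout, $K$ is an arbitrary field unless we say otherwise.
Algebras are associative and unital, and subalgebras contain $1$.
The free algebra on a set $X$ is $\fa{X}$.
A subalgebra is \textit{free} if it is isomorphic to some free algebra.
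It is a \textit{free factor} if it is generated by part of a free
generating set of the ambient algebra, and a \textit{retract}
if it is the range of an idempotent endomorphism.
Every free factor is a retract.
A subalgebra of $\fa{x,y}$ is \textit{graded} if it is spanned by
homogeneous polynomials.

It is convenient to work with many variables of different weights.
The following standard device brings us back to two variables.

\begin{lem}\label{L:embed}
Let $X$ be a finite set whose elements have positive integer weights.
There are an integer $c\ge1$ and an embedding of $\fa{X}$ into $\fa{x,y}$
taking each word of weight $d$ to a word of length $cd$.
\end{lem}

\begin{proof}
Choose $c$ so that there are distinct words $v_a$ of length $c$
in $x$ and $y$, for $a \in X$.
If $a$ has weight $d$, send it to $v_a x^{c(d-1)}$.
None of these words is a prefix of another.
Hence distinct words in $X$ have distinct images.
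\end{proof}

Some intersections can be computed as fixed algebras.

\begin{lem}\label{L:fixed}
Let $F = \fa{X,z}$ and $A = \fa{X}$.
Let $\phi$ be an automorphism of $F$ such that $\phi(a)-a$
lies in the ideal generated by $z$ for all $a \in X$.
Then for any subalgebra $A_0$ of $A$,
\[ A \cap \phi(A_0) = \{ f \in A_0 : \phi(f) = f \} .\]
\end{lem}

\begin{proof}
Let $\pi : F \to A$ be the homomorphism which sets $z=0$.
Both $\pi$ and $\pi\phi$ are the identity on $A$.
So if $f \in A_0$ and $\phi(f) \in A$, then $\phi(f) = \pi\phi(f) = f$.
The other inclusion is clear.
\end{proof}

\subsection{Homology}\label{homology}
Let $R = \bigoplus_{d \ge 0} R_d$ be a graded algebra with $R_0=K$,
and let $R_+ = \bigoplus_{d \ge 1} R_d$.
Write $H_j(R) = \Tor_j^R(K,K)$.
For $j \ge 1$, this is the homology of the \textit{bar complex},
which has terms $R_+^{\otimes j}$ and differential
\[
 \partial(r_1 \otimes \dots \otimes r_j) = \sum_{i=1}^{j-1}
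 (-1)^i\, r_1 \otimes \dots \otimes r_ir_{i+1} \otimes \dots \otimes r_j .
\]
We use the following standard facts;
see \cite[Chapter~1]{PP} and \cite{Berger}.
\begin{enumerate}
\item $R$ is finitely generated if and only if $\dim H_1(R) < \infty$.
\item $R$ is finitely presented if and only if $H_1(R)$ and $H_2(R)$
are both finite dimensional.
\item The global dimension of $R$ is $\sup \{ j : H_j(R) \ne 0 \}$.
\end{enumerate}
A free algebra has global dimension at most one.
So if $H_2(R) \ne 0$, then $R$ is not free on any set of generators,
homogeneous or not.

\subsection{Submonoids}\label{cuts}
Let $\Sigma^*$ be the free monoid on a finite alphabet $\Sigma$,
and let $M$ be a submonoid.
The algebra $K[M]$ is graded by length.
A \textit{cut} of a non-empty word $w \in M$ is a position which divides
$w$ into two non-empty words of $M$.
The sets of cuts which divide $w$ into pieces all lying in $M$
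form a simplicial complex $\Delta(w)$.

The bar complex of $K[M]$ is a direct sum indexed by the
product $w$ of the tensor factors.
The summand for $w$ is the augmented chain complex of $\Delta(w)$,
with degrees shifted by two.
Therefore
\[
 H_j(K[M]) = \bigoplus_{1 \ne w \in M} \widetilde H_{j-2}(\Delta(w);K)
 \quad\text{for } j \ge 1 .
\]
In particular, $w$ contributes to $H_1$ exactly when it has no cuts,
and it contributes to $H_2$ exactly when $\Delta(w)$ has
at least two components.

\section{An Intersection That Is Not Free}\label{S:first}

We begin with an example small enough to write out in full.
It has a row $a$, a column $b$ and a square matrix $U$ such that
$aU$ and $Ub$ have entries in the intersection, while $U$ does not.
The identity $(aU)b = a(Ub)$ then becomes a non-trivial relation.

\begin{thm}\label{T:first}
There are graded free subalgebras $A$ and $B$ of rank $7$ in $\fa{x,y}$
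such that $A \cap B$ is not free.
\end{thm}

\begin{proof}
Let $F = \fa{r,s,t,z,u_{11},u_{12},u_{21},u_{22}}$, and let $U = (u_{ij})$.
Set
\[
 a = \begin{pmatrix} r & rs \end{pmatrix}, \quad
 b = \begin{pmatrix} r \\ tr \end{pmatrix} \qand
 N = \begin{pmatrix} szt & -sz \\ -zt & z \end{pmatrix} .
\]
Observe that $aN=0$ and $Nb=0$.
Let $\phi$ be the automorphism of $F$ which fixes $r,s,t,z$
and sends $U$ to $U+N$, entry by entry.

Let $A$ be the subalgebra generated by the seven variables other than $z$.
Let $A_0$ be the subalgebra generated by $r$, $rs$, $tr$ and the $u_{ij}$.
In a product of these seven words, each $s$ ends a factor $rs$ and
each $t$ begins a factor $tr$.
So the factors can be recovered from the product,
and $A_0$ is free of rank $7$.
Hence so is $B = \phi(A_0)$.
By Lemma~\ref{L:fixed},
\[ E := A \cap B = \{ f \in A_0 : \phi(f) = f \} .\]

Grade $F$ by giving $s$ and $t$ degree $0$ and the other variables degree $1$.
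Then $\phi$ preserves degrees, and the generators of $A_0$ have degree $1$.
So $E$ is graded and $E_0=K$.
The four entries of $N$ are linearly independent, whence
\[ E_1 = \spn \{ r, rs, tr \} .\]
The entries of $c = aU$ and $d = Ub$ are fixed by $\phi$, so they lie in $E_2$.
Since $cb = ad$, the tensor
\[ \tau = c_1 \otimes b_1 + c_2 \otimes b_2 - a_1 \otimes d_1 - a_2 \otimes d_2 \]
is a cycle of degree $3$ in the bar complex of $E$.
A boundary in $E_+ \otimes E_+$ of degree $3$ comes from $E_1^{\otimes 3}$,
and so does not involve the $u_{ij}$.
However the component of $\tau$ in $E_2 \otimes E_1$ is
$c_1 \otimes r + c_2 \otimes tr$, where $c_1 = ru_{11} + rsu_{21}$.
Thus $\tau$ is not a boundary.
Therefore $H_2(E) \ne 0$, and $E$ is not free.

Finally, give weight $3$ to $u_{11}$, weight $2$ to $u_{12}$ and $u_{21}$,
and weight $1$ to the other variables.
The generators of $A$ and $B$ are homogeneous for these weights.
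Now apply Lemma~\ref{L:embed}.
\end{proof}

\begin{rem}
Before the final embedding, $A$ is a free factor of $F$.
So the elements of a free subalgebra which omit one given variable
need not form a free algebra.
\end{rem}

\section{Equalizers as Intersections}\label{S:main}

We now develop a general construction.
It has two parts: a way to pass from a monoid algebra to an algebra
of matrix entries without losing homology,
and a way to embed the latter as an intersection.

\subsection{Matrix reduction}
Fix a finite alphabet $\Sigma$ and an integer $n \ge 1$.
Let $T$ be the free algebra on variables $\sigma_{ij}$ of degree one,
for $\sigma \in \Sigma$ and $1 \le i,j \le n$.
Let $[\sigma] = (\sigma_{ij})$ in $\Mat_n(T)$, and for a word $w$,
let $[w]$ be the corresponding product of these matrices.
If $M$ is a submonoid of $\Sigma^*$, let $T_M$ be the subalgebra of $T$
generated by the entries of the matrices $[w]$ for $w \in M$.

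This is a concrete form of the $n$-th matrix reduction of $K[M]$,
a construction due to Bergman \cite{BergUniv}.
The next two results are in the spirit of his work on
coproducts \cite{BergMod}, but direct proofs are short.

Choose a set $\Omega$ of matrices which, together with $I$,
forms a basis for $\Mat_n(K)$.
Call an element of $T$ \textit{standard} if it has the form
\begin{equation}\label{E:standard}
 e = \big( [w_1] \omega_1 [w_2] \omega_2 \cdots \omega_{r-1} [w_r] \big)_{ij},
\end{equation}
where $r \ge 1$, the words $w_t$ are non-empty and $\omega_t \in \Omega$.
If $E_{pq}$ denotes a matrix unit, then
\begin{equation}\label{E:units}
 C_{ip} D_{qj} = (C E_{pq} D)_{ij} \quad\text{for } C,D \in \Mat_n(T).
\end{equation}

\begin{lem}\label{L:basis}
The expressions \eqref{E:standard}, together with $1$, form a basis for $T$.
Those for which every $w_t$ lies in $M$, together with $1$,
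form a basis for $T_M$.
\end{lem}

\begin{proof}
Fix letters $\sigma^1,\dots,\sigma^m$ and indices $i,j$.
Consider the linear map on $\Mat_n(K)^{\otimes (m-1)}$ given by
\[
 C_1 \otimes \dots \otimes C_{m-1} \mapsto
 \big( [\sigma^1] C_1 [\sigma^2] \cdots C_{m-1} [\sigma^m] \big)_{ij} .
\]
By \eqref{E:units}, it takes the tensors of matrix units bijectively to the
monomials with this sequence of letters, first index $i$ and last index $j$.
Using the basis $\Omega \cup \{I\}$ in place of the matrix units
yields the first statement.

Each $\omega_t$ is a combination of matrix units.
So by \eqref{E:units}, a standard element with all $w_t \in M$ lies in $T_M$.
To multiply two such elements, use \eqref{E:units} and expand $E_{pq}$
in the basis $\Omega \cup \{I\}$.
The term involving $I$ joins two words of $M$ into one word of $M$.
So these elements and $1$ span an algebra,
and it contains the generators of $T_M$.
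\end{proof}

\begin{prop}\label{P:homology}
For $j \ge 1$, we have $H_j(T_M) \simeq K^n \otimes H_j(K[M]) \otimes K^n$.
\end{prop}

\begin{proof}
Let $S$ be the vector space with basis the strings
$w_1 \omega_1 \cdots \omega_{r-1} w_r$, where $1 \ne w_t \in M$.
By Lemma~\ref{L:basis}, $(T_M)_+ = K^n \otimes S \otimes K^n$.
In a tensor power of this space, two copies of $K^n$ meet
between consecutive factors.
Identify their tensor product with $\Mat_n(K)$ by sending
the pair of indices $(p,q)$ to $E_{pq}$,
and write the basis of this copy of $\Mat_n(K)$ as
$\ol I$ and $\ol\omega$, for $\omega\in\Omega$.
Then
\[ (T_M)_+^{\otimes j} = K^n \otimes C_j \otimes K^n , \]
where $C_j$ has a basis consisting of the strings
$w_1 \xi_1 \cdots \xi_{r-1} w_r$ in which $1 \ne w_t \in M$,
each $\xi_t$ is a symbol $\omega$, $\ol\omega$ or $\ol I$,
and exactly $j-1$ symbols are barred.

By \eqref{E:units}, the differential acts only on $C_j$.
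It is an alternating sum over the barred symbols.
A symbol $\ol\omega$ is replaced by $\omega$, and a symbol $\ol I$ is deleted
so that its two neighbours become one word.

The strings in which every symbol is $\ol I$ span a direct summand $C'$ of $C$,
and $C'$ is the bar complex of $K[M]$.
For each $\omega\in\Omega$, the strings in which the first symbol other than $\ol I$
is $\omega$ or $\ol\omega$ span another summand.
If we grade by the number of bars, this summand is the tensor product of complexes
\[ C' \otimes ( K \ol\omega \to K\omega ) \otimes C .\]
The middle factor is acyclic, and hence so is the product.
Thus $C$ has the same homology as $C'$.
\end{proof}

\subsection{General position}
We need rectangular matrices $P$ and $Q$ over a free algebra such that
$QP$ is a multiple of the identity, while no other linear relation holds
among the products of an entry of $Q$ and an entry of $P$.

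Fix $k \ge 1$ and let $n=3k$.
Let $\Lambda$ be the free algebra on two variables $p,q$ and the entries of
four $k \times k$ matrices $X,U,V,Z$.
Define a $k \times n$ matrix $Q$ and an $n \times k$ matrix $P$ by
\[
 Q = \begin{pmatrix} qI+XU & (qI+XU)V & X \end{pmatrix} \qand
 P = \begin{pmatrix} pI-VZ \\ Z \\ -Up \end{pmatrix} .
\]
Then
\[ QP = (qI+XU)p - XUp = qp\, I .\]
Give $p$ and $q$ weight $2$, and the other variables weight $1$.
Then $P_{ia}$ is homogeneous with a weight depending only on $i$, and
$Q_{bj}$ is homogeneous with a weight depending only on $j$.

\begin{lem}\label{L:general}
Each of the following three families is linearly independent in $\Lambda$.
\begin{enumerate}
\item The entries of $P$.
\item The entries of $Q$.
\item The element $qp$, together with the entries of all of the matrices
$Q \omega P$ for $\omega \in \Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The monomials $V_{i1}Z_{1a}$, $Z_{ia}$ and $U_{ia}p$ each occur in
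just one entry of $P$, and every entry contains one of them.
This proves (1).
For (2), use $X_{b1}U_{1j}$, $X_{b1}U_{11}V_{1j}$ and $X_{bj}$.

No non-zero combination of $\Omega$ is a multiple of $I$.
So for (3), it suffices to show that if matrices $C^{bc} \in \Mat_n(K)$ satisfy
\begin{equation}\label{E:relation}
 \sum_{b,c=1}^k (Q C^{bc} P)_{bc} \in K qp ,
\end{equation}
then each $C^{bc}$ is a multiple of $I$.
Divide $C^{bc}$ into $k \times k$ blocks $C^{bc}_{st}$ for $1 \le s,t \le 3$.
The \textit{type} of a monomial is obtained by erasing its indices.
The following table lists the types beginning with $X$ to which
the block $C^{bc}_{st}$ contributes.
\[
 \begin{array}{c|lll}
     & t=1 & t=2 & t=3 \\ \hline
 s=1 & XUp,\ XUVZ \quad & XUZ \quad & XUUp \\
 s=2 & XUVp,\ XUVVZ \quad & XUVZ \quad & XUVUp \\
 s=3 & Xp,\ XVZ & XZ & XUp
 \end{array}
\]
Every monomial of one of these types has coefficient $0$ in \eqref{E:relation}.

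The six types
\[ XUZ, \quad XUUp, \quad XUVVZ, \quad XUVUp, \quad XVZ, \quad XZ \]
each occur just once in the table, one in each off-diagonal position.
Every entry of an off-diagonal block is, up to sign,
the coefficient of a monomial of the corresponding type.
For example, $C^{bc}_{12}(j,i)$ is the coefficient of $X_{b1}U_{1j}Z_{ic}$.
Hence the off-diagonal blocks vanish.

The coefficient of $X_{b1}U_{1j}V_{il}Z_{mc}$ yields
\[ - C^{bc}_{11}(j,i)\, \delta_{lm} + \delta_{ji}\, C^{bc}_{22}(l,m) = 0 \]
for all $i,j,l,m$.
Therefore $C^{bc}_{11} = C^{bc}_{22} = \mu_{bc} I$ for some scalar $\mu_{bc}$.
The terms of type $XUp$ in \eqref{E:relation} are now
\[ \sum_{b,c} \mu_{bc} (XU)_{bc}\, p - \sum_{b,c} (X C^{bc}_{33} U)_{bc}\, p .\]
The coefficient of $X_{bj}U_{ic}\,p$ is
$\mu_{bc}\delta_{ji} - C^{bc}_{33}(j,i)$.
So $C^{bc}_{33} = \mu_{bc} I$ as well.
\end{proof}

If $g,h : \Sigma^* \to \Mat_l(K)$ are homomorphisms of multiplicative monoids,
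their \textit{equalizer} is the submonoid
$\{ w \in \Sigma^* : g(w) = h(w) \}$.

\begin{thm}\label{T:main}
Let $M$ be the equalizer of two homomorphisms
$g,h : \Sigma^* \to \Mat_l(K)$, and let $n = 3l+3$.
Then there are graded free subalgebras $A$ and $B$ of $\fa{x,y}$,
each of rank $n^2|\Sigma|$, such that $A \cap B \simeq T_M$.
Moreover,
\[ \dim H_j(A \cap B) = n^2 \dim H_j(K[M]) \quad\text{for all } j \ge 1 .\]
\end{thm}

\begin{proof}
Replace $g$ and $h$ by $1 \oplus g$ and $1 \oplus h$.
This does not change $M$.
Now the matrices have size $k = l+1$, and
\begin{equation}\label{E:corner}
 g(w)_{11} = h(w)_{11} = 1 \quad\text{for all } w \in \Sigma^* .
\end{equation}
Let $F$ be the free algebra on the variables of $\Lambda$ and the letters of $\Sigma$.
Define homomorphisms $\alpha, \beta : T \to F$ by
\[
 \alpha(\sigma_{ij}) = \sum_{a,b} g(\sigma)_{ab}\, P_{ia}\, \sigma\, Q_{bj}
 \qand
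 \beta(\sigma_{ij}) = \sum_{a,b} h(\sigma)_{ab}\, P_{ia}\, \sigma\, Q_{bj} .
\]
For a non-empty word $w$, let $\tilde w$ be obtained by inserting $qp$
between each pair of consecutive letters.
Since $QP = qp\,I$, applying $\alpha$ to the entries of $[w]$ yields
$P\, \tilde w\, g(w)\, Q$.
Thus for a standard element $e$ as in \eqref{E:standard},
\begin{equation}\label{E:image}
 \alpha(e) = \sum_{\mathbf a, \mathbf b}\,
 \Big( \prod_{t=1}^r g(w_t)_{a_tb_t} \Big)\, m(e,\mathbf a, \mathbf b) ,
\end{equation}
where $\mathbf a$ and $\mathbf b$ run over $\{1,\dots,k\}^r$ and
\[
 m(e,\mathbf a, \mathbf b) =
 P_{ia_1} \tilde w_1 (Q\omega_1P)_{b_1a_2} \tilde w_2 \cdots
 (Q\omega_{r-1}P)_{b_{r-1}a_r} \tilde w_r Q_{b_rj} .
\]
The same formula holds for $\beta$, with $h$ in place of $g$.

We claim that $1$ and the elements $m(e,\mathbf a, \mathbf b)$
are linearly independent.
The algebra $F$ is the direct sum of the spaces
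\[
 \Lambda \sigma^1 \Lambda \cdots \sigma^d \Lambda \simeq \Lambda^{\otimes (d+1)}
\]
over all words $\sigma^1\cdots\sigma^d$ in $\Sigma^*$.
The element $m(e,\mathbf a, \mathbf b)$ is an elementary tensor in the summand
for $w_1 \cdots w_r$.
Its first factor belongs to the first family in Lemma~\ref{L:general},
its last factor to the second, and all of the others to the third.
This list of factors determines $e$, $\mathbf a$ and $\mathbf b$,
because the inner factors other than $qp$ mark the
divisions between the words $w_t$.
So the claim follows from Lemma~\ref{L:general}.

Take $f = \lambda_0 + \sum \lambda_e e$ and $f' = \mu_0 + \sum \mu_e e$ in $T$.
By the claim and \eqref{E:image}, $\alpha(f) = \beta(f')$
if and only if $\lambda_0=\mu_0$ and
\begin{equation}\label{E:compare}
 \lambda_e \prod_{t=1}^r g(w_t)_{a_tb_t} = \mu_e \prod_{t=1}^r h(w_t)_{a_tb_t}
 \quad\text{for all } e, \mathbf a, \mathbf b .
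\end{equation}
Suppose that this holds.
Setting all indices equal to $1$ and using \eqref{E:corner} yields
$\lambda_e = \mu_e$.
So $f=f'$.
In particular, taking $f'=0$ or $f=0$ shows that $\alpha$ and $\beta$ are injective.
If $\lambda_e \ne 0$, set all indices other than $a_t$ and $b_t$ equal to $1$.
This yields $g(w_t) = h(w_t)$.
Thus every $w_t$ lies in $M$, and $f \in T_M$ by Lemma~\ref{L:basis}.
Conversely, \eqref{E:image} shows that $\alpha$ and $\beta$ agree on $T_M$.

Therefore $A = \alpha(T)$ and $B = \beta(T)$ are free of rank $n^2|\Sigma|$,
and $A \cap B = \alpha(T_M)$.
If the letters of $\Sigma$ are given weight $1$, then
$\alpha(\sigma_{ij})$ and $\beta(\sigma_{ij})$ are homogeneous of positive weight.
So Lemma~\ref{L:embed} carries $A$ and $B$ to graded subalgebras of $\fa{x,y}$.
The isomorphism of $T_M$ onto $A \cap B$ preserves constant terms,
and the last statement follows from Proposition~\ref{P:homology}.
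\end{proof}

\section{Examples and Undecidability}\label{S:examples}

By Theorem~\ref{T:main} and \S\ref{cuts}, it remains only to find equalizers
whose words factor in interesting ways.
In this section, an \textit{intersection} means the intersection of two
graded free subalgebras of finite rank in $\fa{x,y}$.

\begin{eg}\label{cusp}
Let $\Sigma = \{\sigma\}$, and set
\[
 g(\sigma) = 0 \qand
 h(\sigma) = J := \begin{pmatrix} 0&1\\0&0 \end{pmatrix} .
\]
The equalizer is $\{ \sigma^m : m \ne 1 \}$, and its algebra is $R = K[t^2,t^3]$.
So the algebra generated by the entries of the square and the cube of a
generic $9 \times 9$ matrix is isomorphic to an intersection.

The homology of $R$ is easy to compute.
The map $(f_1,f_2) \mapsto f_1t^2 + f_2t^3$ takes a free module with generators in
degrees $2$ and $3$ onto $R_+$.
Its kernel is $\{ (-tf,f) : f \in R_+ \}$, which is a copy of $R_+$
with degrees raised by $3$.
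Repeating this step yields a minimal free resolution.
Hence for $j \ge1$, the space $H_j(R)$ is two dimensional,
with generators in degrees $3j-1$ and $3j$.
So this intersection is finitely presented and has infinite global dimension.
\end{eg}

\begin{cor}\label{C:hull}
A finite subset of $\fa{x,y}$ need not lie in a smallest free subalgebra.
\end{cor}

\begin{proof}
Take a finite generating set for the intersection $A \cap B$ of Example~\ref{cusp}.
A smallest free subalgebra containing it would have to equal $A \cap B$.
\end{proof}

Finite global dimensions are obtained by truncating this example.

\begin{thm}\label{T:gldim}
For each $d$ with $2 \le d \le \infty$, there is a finitely presented
intersection of global dimension $d$.
\end{thm}

\begin{proof}
By Example~\ref{cusp}, we may suppose that $d$ is finite.
Let $m = 3d-1$ and $\Sigma = \{\sigma_1,\dots,\sigma_m\}$.
A \textit{run} is a word $\sigma_i\sigma_{i+1}\cdots\sigma_j$ with $i \le j$.
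Every word is uniquely a product of maximal runs.
Let $M$ be the submonoid generated by the runs of length at least two.
It consists of the words with no maximal run of length one.

First we show that $M$ is an equalizer.
Consider the finite set of states $0$, $\infty$ and $(i,\pm)$ for $1 \le i \le m$.
Define a right action $h$ of $\Sigma^*$ by letting $\sigma_j$ act as follows:
\begin{align*}
 (j-1,\pm) &\mapsto (j,+), \\
 \infty \text{ and } (i,-) &\mapsto \infty &&\text{for } i \ne j-1, \\
 0 \text{ and } (i,+) &\mapsto (j,-) &&\text{for } i \ne j-1.
\end{align*}
Define $g$ in the same way, but with $(j,+)$ in place of $(j,-)$ in the last line.
Maps of a finite set are faithfully represented by matrices of zeros and ones,
so we regard $g$ and $h$ as matrix representations.

Starting from any state, $\sigma_j$ leads either to $\infty$ in both actions
or to a state $(j,\pm)$ in both.
So $\sigma_j\sigma_{j+1}$ acts in the same way under $g$ and $h$.
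From $\infty$ or $(j+1,+)$, the remainder of a run also acts in the same way.
Thus $g=h$ on $M$.
Now let $w \notin M$, and start at $0$.
Under $g$, we only ever reach states $(i,+)$.
Under $h$, the first maximal run of length one leads to a state $(j,-)$.
Either $w$ ends there, or the next letter leads to $\infty$.
Hence $g(w) \ne h(w)$.

Suppose that $w \in M$ has at least two maximal runs.
The position after the first of them is a cut,
and it can be added to any simplex of $\Delta(w)$.
So $\Delta(w)$ is a cone, and $w$ contributes no homology.
If $w$ is a single run of length $l$, then $\Delta(w)$ is the same as
the complex for $\sigma^l$ in Example~\ref{cusp}.
So $w$ contributes to $H_j$ exactly when $l$ is $3j-1$ or $3j$.
There are finitely many runs, and their lengths go up to $3d-1$.
Therefore each $H_j(K[M])$ is finite dimensional,
and for $j \ge 1$ it is non-zero exactly when $j \le d$.
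Now apply Theorem~\ref{T:main} and \S\ref{homology}.
\end{proof}

\begin{thm}\label{T:finiteness}
There is an intersection which is finitely generated but not finitely presented.
There is also one which is neither finitely generated nor free.
\end{thm}

\begin{proof}
Let $\Sigma = \{\sigma,\tau\}$.
In both examples, $g(\tau)=h(\tau)=0$.

For the first, let $g(\sigma)$ be the $2 \times 2$ identity matrix, and
let $h(\sigma)$ be the other permutation matrix.
The equalizer $M$ consists of all words except the odd powers of $\sigma$.
It is generated by $\sigma^2$, $\tau$, $\sigma\tau$, $\tau\sigma$ and $\sigma\tau\sigma$.
So $H_1(K[M])$ is finite dimensional.
Every interior position of $w = \tau\sigma^{2l+1}\tau$ is a cut,
and two cuts are joined in $\Delta(w)$ exactly when the distance between them is even.
Thus $\Delta(w)$ has two components for every $l \ge 0$,
and $H_2(K[M])$ is infinite dimensional.

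For the second, take the scalars $g(\sigma)=1$ and $h(\sigma)=0$.
Now $M$ consists of all words except the non-empty powers of $\sigma$.
The words $\tau\sigma^l$ have no cuts, so $H_1(K[M])$ is infinite dimensional.
The complex $\Delta(\tau\sigma\tau)$ consists of two points, so $H_2(K[M]) \ne 0$.
In both cases the result follows from Theorem~\ref{T:main}.
\end{proof}

The intersection of two finitely generated submonoids of a free monoid
is a regular language, and can be computed.
Nothing of the kind is true for subalgebras.
We use Post's theorem \cite{Post}: no algorithm decides,
given a finite alphabet $\Gamma$ and homomorphisms
$\theta_1,\theta_2 : \Gamma^* \to \{0,1\}^*$,
whether $\theta_1(w) = \theta_2(w)$ for some non-empty word $w$.
Coding this problem by integer matrices is a familiar technique;
see for example \cite{Pat}.

\begin{thm}\label{T:undecidable}
Suppose that $K$ has characteristic zero.
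Let $A$ and $B$ be free subalgebras of $\fa{x,y}$, given by finite
free generating sets of homogeneous polynomials with integer coefficients.
Then each of the following properties is undecidable.
\begin{enumerate}
\item $A \cap B = K$.
\item $A \cap B$ is free.
\item $A \cap B$ is finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\theta_1$ and $\theta_2$ be given.
Let $\Sigma$ consist of $\Gamma$ and a primed copy $\Gamma'$,
and extend $\theta_i$ to $\Sigma^*$ by ignoring primes.
Call $w \in \Sigma^*$ a \textit{solution} if $\theta_1(w)=\theta_2(w)$.
The matrices $I+J$ and $I+J^{\mathrm t}$ generate a free monoid,
and so yield an embedding $\rho$ of $\{0,1\}^*$ into $\Mat_2(\bZ)$.
For $\sigma \in \Gamma$, define
\begin{alignat*}{2}
 g(\sigma) &= \rho\theta_1(\sigma) \oplus I, &\qquad
 h(\sigma) &= \rho\theta_2(\sigma) \oplus I, \\
 g(\sigma') &= \rho\theta_1(\sigma) \oplus 0, &\qquad
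 h(\sigma') &= \rho\theta_2(\sigma) \oplus J .
\end{alignat*}
The equalizer $M$ consists of the solutions in which
the number of primed letters is not $1$.
The proof of Theorem~\ref{T:main} computes from $g$ and $h$ free generating sets
for $A$ and $B$, with integer coefficients.

If there is no non-empty solution, then $M = \{1\}$ and $A \cap B = K$.
So all three properties hold.

Otherwise let $w \in \Gamma^*$ be a non-empty solution of least length,
and let $v$ be obtained by priming its first letter.
If $w^iu$ is a solution, then so is $u$ by cancellation.
Hence a product of copies of $v$ and $w$ can have cuts only between these copies.
For $l \ge 0$, the word $vw^lv$ lies in $M$.
It has no cuts, because each side would contain exactly one primed letter.
So $H_1(K[M])$ is infinite dimensional.
The word $v^5$ has just the two cuts $v^2 \cdot v^3$ and $v^3 \cdot v^2$,
and they are not joined since $v \notin M$.
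So $H_2(K[M]) \ne 0$.
By Theorem~\ref{T:main}, all three properties fail.
An algorithm for any one of them would therefore contradict Post's theorem.
\end{proof}

The proof needs a faithful matrix representation of $\{0,1\}^*$,
and there is none over a finite field.
We do not know whether Theorem~\ref{T:undecidable} remains true in that case.

\section{Intersections of Retracts}\label{S:retracts}

In this section, $A = \fa{X}$ and $\phi$ are as in Lemma~\ref{L:fixed}.
Then $A$ and $\phi(A)$ are both free factors of $F = \fa{X,z}$, and
\[ E := A \cap \phi(A) = \{ f \in A : \phi(f) = f \} .\]
The first example uses the same cancellation as Anick's
well known automorphism (see \cite{Cohn}).

\begin{thm}\label{T:retract}
A free algebra of rank at least $4$ has two free factors of rank $3$
whose intersection is not a retract.
\end{thm}

\begin{proof}
Let $X = \{x,p,q\}$, let $\phi$ fix $x$ and $z$, and set
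\[ \phi(p) = p + xz \qand \phi(q) = q - zx .\]
Then $x$ and $f = px + xq$ lie in $E$.
Give $x$ and $z$ degree $1$, and $p$ and $q$ degree $2$.
As $\phi$ preserves degrees, $E$ is graded.
Since $xz$ and $zx$ are linearly independent, $E_2 = Kx^2$.

Suppose that $\rho$ is a retraction onto $E$, either from $F$ or from
a free algebra with additional variables.
Then
\[ f = \rho(f) = \rho(p)x + x\rho(q) .\]
Comparing the terms of degree $3$ shows that $f$ lies in
$E_2x + xE_2 = Kx^3$, which is false.
\end{proof}

A retract of a free algebra of finite rank is finitely generated.
With two more variables, even this property is lost.

\begin{thm}\label{T:factors}
A free algebra of rank at least $6$ has two free factors of rank $5$
whose intersection is not finitely generated.
\end{thm}

\begin{proof}
Let $X = \{x,y,u,p,q\}$, let $\phi$ fix $x$, $y$ and $z$, and set
\[
 \phi(u) = u + xz - zx, \quad \phi(p) = p + yz \qand \phi(q) = q - zy .
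\]
Give $x$ and $y$ degree $0$, and the other variables degree $1$.
Then $E$ is graded, and $E_0 = \fa{x,y}$.
If $E$ were finitely generated, then $N = E_1$ would be a finitely generated
$E_0$-bimodule.
So it suffices to show that
\[ N' = xN + yN + Nx + Ny \]
has infinite codimension in $N$.

For $l \ge 1$, let
\[ f_l = px^ly + yx^lq + \sum_{i+j=l-1} yx^iux^jy .\]
The sum telescopes under $\phi$, and we obtain
\[ \phi(f_l) - f_l = yzx^ly - yx^lzy + y(x^lz - zx^l)y = 0 .\]
Thus $f_l \in N$.
Let $\lambda_m(f)$ denote the coefficient of $px^my$ in $f$,
so that $\lambda_m(f_l) = \delta_{lm}$.
We will be done if each $\lambda_m$ vanishes on $N'$.
This is evident on $xN + yN + Nx$.
For $Ny$, we must show that $px^m$ does not occur in any element of $N$.

Let $\psi(f)$ be the sum of the coefficients in $f$ of the monomials
$yx^izx^j$ with $i+j=m$.
Let $v$ and $w$ be words in $x$ and $y$.
Then $\psi(vxzw) = \psi(vzxw)$, because each is $1$ when
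$v = yx^i$ and $w = x^j$ with $i+j=m-1$, and is $0$ otherwise.
Also $\psi(vzyw) = 0$, while $\psi(vyzw)$ is $1$ when $v=1$ and $w=x^m$,
and is $0$ otherwise.
Therefore for any $f \in A$ of degree $1$,
the coefficient of $px^m$ in $f$ equals $\psi(\phi(f)-f)$.
This is $0$ for $f \in N$, as required.
Finally, $A$ and $\phi(A)$ remain free factors if variables are added to $F$.
\end{proof}

We leave two questions open:
\textit{Is the intersection of two retracts of $\fa{x,y,z}$ a retract?
Is the intersection of two free factors of a free algebra always free?}

\end{document}
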